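\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\numberwithin{equation}{section}

\begin{document}

\title[Spreading under a general shifting climate]{Spreading with a free boundary\\ under a general shifting climate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_t=u_{xx}+f(x-ct,u)$ with a Stefan free boundary $x=h(t)$. Hu, Hao, Song and Du classified the solutions when $f$ is logistic and the environment is monotone and constant outside a bounded interval. We remove these three restrictions. The shift $h(t)-ct$ has a limit for every nonlinearity if the environment is homogeneous far behind the front, and for every environment if the nonlinearity is of strong KPP type. The same holds whenever $f(\xi,\cdot)$ converges in $C^1$ to a monostable function as $\xi\to-\infty$, and in this case we classify all solutions. An example with an oscillating front shows that uniform convergence does not suffice. We also answer a question of the same authors by showing that the spreading threshold of the logistic model can be infinite.
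\end{abstract}
\keywords{Free boundary problem, shifting climate, semi-wave, Lyapunov functional, spreading and vanishing.}
\maketitle

\section{Introduction}

When a climate zone moves, the range of a species may keep pace with it, fall behind it, or run ahead of it. Free boundary models of this process have mostly been analysed for logistic growth and a monotone passage from good to bad habitat. These assumptions exclude Allee effects, and they exclude the case that the best conditions lie inside the transition zone. The purpose of this paper is to find out which conclusions survive without them.

We consider
\begin{equation}\label{P}
\left\{\begin{aligned}
&u_t=u_{xx}+f(x-ct,u),&&t>0,\ 0<x<h(t),\\
&u_x(0,t)=u(h(t),t)=0,&&t>0,\\
&h'(t)=-\mu(h(t)-ct)\,u_x(h(t),t),&&t>0,\\
&h(0)=h_0,\quad u(x,0)=u_0(x),&&0\le x\le h_0.
\end{aligned}\right.
\end{equation}
Here $c>0$ is the speed of the climate, the diffusion rate has been scaled to $1$, and
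\begin{equation}\label{init}
u_0\in C^2([0,h_0]),\quad u_0'(0)=u_0(h_0)=0,\quad u_0'(h_0)<0,\quad u_0>0\text{ in }[0,h_0).
\end{equation}
Our standing assumption is the following.
\begin{itemize}
\item[(F)] $f$ is Lipschitz on $\R\times[0,K]$ for every $K$, $f(\xi,0)=0$, and $f(\xi,u)\le0$ for $u\ge M_0$. The function $\mu$ is Lipschitz and $0<\underline\mu\le\mu\le\overline\mu$.
\end{itemize}

The homogeneous problem was introduced by Du and Lin \cite{DuLin} and studied for general nonlinearities in \cite{DuLou,DMZ}. The work closest to ours is that of Hu, Hao, Song and Du \cite{HHSD}. They take
\begin{equation}\label{log}
f(\xi,u)=u\,(A(\xi)-bu),\qquad b>0,
\end{equation}
where $A=a>0$ on $(-\infty,0]$, $A=a_0<0$ on $[l_0,\infty)$, $A$ decreases strictly in between, and $\mu$ is an increasing function of $A$. They prove that a solution either vanishes or converges to a semi-wave of speed $\min\{c,c_0\}$, where $c_0$ is the spreading speed in the favourable environment. Other sign configurations of a monotone $A$ are treated in \cite{DWZ,LeiDu,DHL}. The recent extension to competing species in \cite{DLN} keeps the hypotheses of \cite{HHSD} on $A$, while \cite{DuMa} removes the KPP condition in time-periodic media without a shift. For the Cauchy problem, Bouhours and Nadin \cite{BN} proved convergence for general shifting nonlinearities that are negative at both ends.

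Two kinds of semi-waves enter our results. We call $f_*\in C^1([0,\infty))$ \emph{monostable} if $f_*(0)=0<f_*'(0)$ and, for some $u_*>0$, we have $f_*>0$ on $(0,u_*)$, $f_*<0$ on $(u_*,\infty)$ and $f_*'(u_*)<0$. By \cite{DuLou}, for each $\mu_*>0$ there is a unique pair $(c_*,q_*)$, with $c_*>0$ and $q_*'<0$ on $(-\infty,0]$, such that
\[
q_*''+c_*q_*'+f_*(q_*)=0,\quad q_*(-\infty)=u_*,\quad q_*(0)=0,\quad -\mu_*q_*'(0)=c_* .
\]
We call it the \emph{semi-wave of} $(f_*,\mu_*)$. Next, for $L\in\R$, let $V_L$ solve the initial value problem
\begin{equation}\label{VL}
V''+cV'+f(\xi,V)=0\ \ (\xi<L),\qquad V(L)=0,\quad V'(L)=-c/\mu(L).
\end{equation}
Let $\cS$ be the set of $L$ for which $V_L$ is positive and bounded on $(-\infty,L)$. These $V_L$ are the \emph{forced semi-waves}. Solutions and semi-waves are extended by zero beyond their fronts.

Our main theorem holds under any one of three hypotheses.
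\begin{itemize}
\item[(H1)] $f(\xi,u)$ does not depend on $\xi$ for $\xi\le0$.
\item[(H2)] $f(\xi,u)=u\,r(\xi,u)$, where $r_u$ is continuous and negative for $u>0$.
\item[(H3)] $f(\xi,\cdot)\to f_-$ in $C^1_{loc}([0,\infty))$ as $\xi\to-\infty$, with $f_-$ monostable.
\end{itemize}
Hypothesis (H1) allows every type of nonlinearity, including bistable, combustion and multistable ones. Hypothesis (H2) covers \eqref{log} for \emph{every} bounded Lipschitz function $A$. None of the three restricts $\mu$.

\begin{Theorem}\label{T1}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}. For every $c>0$ and every solution of \eqref{P}, the limit
\[
L=\lim_{t\to\infty}[h(t)-ct]\in[-\infty,+\infty]
\]
exists. If $L$ is finite, then $L\in\cS$, $h'(t)\to c$, and $u(\cdot+ct,t)\to V_L$ locally uniformly. Under {\rm(H3)} we then also have
\begin{equation}\label{unif}
\lim_{t\to\infty}\|u(\cdot,t)-V_L(\cdot-ct)\|_{L^\infty([0,h(t)])}=0 .
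\end{equation}
\end{Theorem}

Write $h_\infty=\lim_{t\to\infty}h(t)$.

\begin{Theorem}\label{T2}
Assume {\rm(H3)} and $\mu(\xi)\to\mu_-$ as $\xi\to-\infty$. Let $(c_0,q)$ be the semi-wave of $(f_-,\mu_-)$. Then exactly one of the following holds.

{\bf(i)} \underline{Vanishing:} $h_\infty<\infty$ and $\|u(\cdot,t)\|_\infty\to0$.

{\bf(ii)} \underline{Spreading with the climate:} $h(t)-ct\to L\in\cS$ and \eqref{unif} holds.

{\bf(iii)} \underline{Spreading behind the climate:} $c\ge c_0$, $h(t)-ct\to-\infty$, $h'(t)\to c_0$, and
\[
\lim_{t\to\infty}\|u(\cdot,t)-q(\cdot-h(t))\|_{L^\infty([0,h(t)])}=0 .
\]

{\bf(iv)} \underline{Spreading ahead of the climate:} $h(t)-ct\to+\infty$.

\noindent Moreover:

{\rm(a)} Case {\rm(iv)} is impossible if $f(\xi,\cdot)\le0$ for all large $\xi$. If instead $f(\xi,\cdot)\to f_+$ in $C^1_{loc}$ and $\mu(\xi)\to\mu_+$ as $\xi\to+\infty$, with $f_+$ monostable, then in case {\rm(iv)} $h'(t)\to c_+$ and $u(\cdot+h(t),t)\to q_+$ locally uniformly. Here $(c_+,q_+)$ is the semi-wave of $(f_+,\mu_+)$.

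{\rm(b)} Suppose that $\|f(\xi,\cdot)-f_-\|_{C^1([0,2q(-\infty)])}+|\mu(\xi)-\mu_-|\le\omega(\xi)$ near $-\infty$, where $\omega$ is continuous, nondecreasing and integrable at $-\infty$. If $c>c_0$, then $h(t)-c_0t$ has a finite limit in case {\rm(iii)}. If $c=c_0$ and $\omega\equiv0$, then case {\rm(iii)} is impossible.
\end{Theorem}

In the setting of \cite{HHSD}, the set $\cS$ is a single point if $c<c_0$, equals $(-\infty,0]$ if $c=c_0$, and is empty if $c>c_0$. This follows from Proposition 1.1 there and comparison with $q$. So Theorem \ref{T2} contains Theorems 1.2--1.4 of \cite{HHSD}, except that, as in \cite{DLN}, we take $\mu$ Lipschitz rather than continuous.

Without monotonicity, $\cS$ can be complicated. For \eqref{log} with $A=a$ on $(-\infty,1]$ and $c<2\sqrt a$, the set $\cS\cap(0,1)$ is a level set of $\mu$. It can therefore be any compact subset of $(0,1)$, whatever the sign of $c-c_0$. The main difficulty in Theorem \ref{T1} is to rule out a slow drift back and forth along an interval of $\cS$.

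One might expect Theorem \ref{T1} to hold under (F) alone. It does not, and (H3) cannot even be weakened to uniform convergence.

\begin{Theorem}\label{T3}
There exist $c>0$, a smooth $f$ satisfying {\rm(F)} with $\mu\equiv1$, and a solution of \eqref{P} such that $h(t)-ct$ is bounded and has no limit. One can arrange that $f(\xi,u)\to u(1-u)$ uniformly in $u$ as $\xi\to-\infty$, and that $f(\xi,\cdot)\le0$ for large $\xi$.
\end{Theorem}

Finally, \cite[Theorem 1.5]{HHSD} shows that if $h_0<\pi/(2\sqrt a)$ and $u_0=\sigma\phi$, then vanishing happens exactly for $\sigma\le\sigma_0$, where $\sigma_0\in(0,\infty]$. Remark 1.6 there asks whether $\sigma_0=\infty$ is possible. This was known for sufficiently strong absorption \cite{DuLou}, but not for the logistic term.

\begin{Theorem}\label{T4}
Let $f$ be given by \eqref{log}, with $a_0\le A\le a=A(-\infty)$ and $a_0<0<a$. Let $h_0<\ell:=\pi/(2\sqrt a)$.

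{\bf(i)} If $\overline\mu\le10^{-3}\,b\,(\ell-h_0)^2$, then vanishing happens for every $u_0$. In particular $\sigma_0=\infty$.

{\bf(ii)} If $\underline\mu\ge8e^{2+2\pi^2|a_0|/a}\,b\,(\ell-h_0)^2$ and $u_0=\sigma\phi$ with $\phi$ as in \eqref{init}, then $h_\infty=\infty$ for all large $\sigma$.
\end{Theorem}

Thus $b(\ell-h_0)^2$ is the exact order of the critical Stefan coefficient. The theorem includes the homogeneous model of \cite{DuLin}.

\begin{Remark}
We do not decide whether Theorem \ref{T1} holds when the limit $f_-$ in (H3) is not monostable. In case (iv) of Theorem \ref{T2} we describe the solution only near the front.
\end{Remark}

Several of our tools are adapted from earlier work. Exponentially weighted energies go back to Fife and McLeod \cite{FM}; see also \cite{GR,BN}. We add a boundary term that makes such an energy a Lyapunov functional for the Stefan problem. To exclude drift we use, under (H1), the zero number \cite{An} at a free boundary, as in \cite{DLZ,DWZ}. Under (H2) we use a weighted $L^1$ estimate, and under (H3) an inequality of {\L}ojasiewicz--Simon type \cite{Si}. Our barriers are variants of those in \cite{FM,DMZ}. Oscillation caused by ever more distant structures appears, for initial data of the Cauchy problem, in \cite{Po}. One step in the proof of Theorem \ref{T4} uses the test function method of \cite{BP}.

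Section 2 contains the basic lemmas, including the Lyapunov functional. Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections 3, 4, 5 and 6.

\section{Some basic results}

\subsection{Existence, comparison and front limits}
As in \cite{DuLin,DuLou} (see also \cite{Wa}), problem \eqref{P} has a unique global classical solution. It depends continuously on the data over bounded time intervals, and
\[
0<u\le M\ \text{ for } x<h(t),\qquad 0<h'\le C_1 .
\]
The $L^p$ and Schauder estimates bound $u$ in $C^{2+\alpha,1+\alpha/2}$ up to the boundary, uniformly for $t\ge1$. We use the comparison principle in the forms given in \cite[Section 2]{DuLou} and \cite[Section 2.2]{HHSD}.

We quote one fact about the homogeneous problem for $(f_*,\mu_*)$ with two free boundaries and $f_*$ monostable \cite{DuLou,DMZ}:
\begin{itemize}
\item[(S)] If the initial interval has length at least $\pi/\sqrt{f_*'(0)}$, then the right free boundary is $c_*t+\text{const}+o(1)$ as $t\to\infty$.
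\end{itemize}

Suppose $h_\infty=\infty$ and $t_n\to\infty$. Along a subsequence,
\[
u(x+h(t_n),t+t_n)\to U(x,t),\qquad h(t+t_n)-h(t_n)\to H(t),
\]
locally in $C^{2,1}$ up to the boundary and in $C^1$, for $t\in\R$ and $x\le H(t)$. We call $(U,H)$ a \emph{front limit}. If $H'(0)>0$, the strong maximum principle and the Hopf lemma give $U>0$ for $x<H(t)$ and $H'(t)>0$, for all $t\ge0$.

If $h_\infty<\infty$, then $h'\to0$, because $h'$ is uniformly continuous. Every limit of time translates of $u$ then satisfies $U=U_x=0$ at $x=h_\infty$, and so vanishes by the Hopf lemma. Hence
\begin{equation}\label{van}
h_\infty<\infty\quad\Longrightarrow\quad\|u(\cdot,t)\|_\infty\to0 .
\end{equation}

\subsection{Two lemmas on monostable equations}
Let $f_*$ be monostable. After scaling $u$ we may take $u_*=1$ and $M\ge2$. The first lemma is a version of the hair-trigger effect \cite{AW}.

\begin{Lemma}\label{hair}
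Fix $C>0$. For each $\epsilon>0$ there are $R,\delta>0$, and then for each $\eta>0$ there is $T>0$, with the following property. If
\[
0\le z\le M,\quad|z_x|\le C,\quad|z_t-z_{xx}-f_*(z)|\le\delta z\quad\text{in }[-R,R]\times[0,\infty)
\]
and $z(0,0)\ge\eta$, then $|z(0,t)-1|<\epsilon$ for $t\ge T$.
\end{Lemma}

\begin{proof}
Let $R$ be large and $\delta$ small. Then $\gamma\cos(\pi x/2R)$ is a lower solution of $z_t=z_{xx}+f_*(z)-\delta z$ for $0<\gamma\le\gamma_0$, where $\gamma_0$ depends only on $f_*$. It lies below $z(\cdot,1)$ for some $\gamma>0$ that depends on $\eta$ but not on $z$. The solution starting from it, with zero boundary values, increases to a steady state $\underline z$. Sweeping in $\gamma$ gives $\underline z\ge\gamma_0\cos(\pi x/2R)$.

The solution of $z_t=z_{xx}+f_*(z)+\delta z$ with initial and boundary values $M$ decreases to a steady state $\overline z\ge\underline z$. As $R\to\infty$ and $\delta\to0$, every limit of $\underline z$ or $\overline z$ solves $z''+f_*(z)=0$ on $\R$ with $\gamma_0\le z\le M$, and hence equals $1$. The lemma follows by comparison.
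\end{proof}

\begin{Lemma}\label{bar}
There are $\theta_0\in(0,1)$ and $C_0\ge1$, depending only on $(f_*,\mu_*)$, with the following property. Let $0<\theta\le\theta_0$, let $\varepsilon(t)\ge0$ be continuous with $\int_0^\infty\varepsilon\le\theta$, and let $X\ge X_0(\theta)$. Then there are $p(x,t)$ and $h^\pm(t)$ with
\[
0<p\le C_0\theta,\quad p(x,0)\ge\theta,\quad h^\pm(0)=X,\quad|h^\pm(t)-X-c_*t|\le C_0\theta,
\]
such that $u^\pm=(1\pm p)\,q_*(x-h^\pm(t))$ satisfy, for $t\ge0$ and $0\le x<h^\pm(t)$,
\begin{gather*}
\pm\big(u^\pm_t-u^\pm_{xx}-f_*(u^\pm)\big)\ge\varepsilon u^\pm,\qquad\mp u_x^\pm(0,t)\ge\theta,\\
\pm\big((h^\pm)'+\tilde\mu\,u_x^\pm(h^\pm,t)\big)>0\quad\text{whenever }|\tilde\mu-\mu_*|\le\varepsilon(t).
\end{gather*}
\end{Lemma}

\begin{proof}
Write $q=q_*$. Choose $R>0$ and $\delta\in(0,\frac12)$ such that $f_*(q(y))-q(y)f_*'(z)\ge\delta$ when $y\le-R$ and $|z-q(y)|\le\delta$. Choose $\kappa>0$ with $\kappa^2+2\kappa\max|q'|\le\delta$. For a large constant $K$ put
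\begin{gather*}
p=P(t)+4\theta\kappa^{-1}e^{-\kappa x},\qquad P'=-\kappa^2P+2\varepsilon,\quad P(0)=\theta,\\
(h^\pm)'=c_*\pm K\Sigma,\qquad\Sigma=P+\varepsilon+\theta e^{-\kappa c_*t}.
\end{gather*}
We have $P\le3\theta$ and $\int_0^\infty P\le3\theta/\kappa^2$, which gives the bounds with a constant $C_0$. Take $\theta_0=\delta/C_0$. A computation gives, for some $z$ with $|z-q|\le p$,
\begin{multline*}
\pm\big(u^\pm_t-u^\pm_{xx}-f_*(u^\pm)\big)=2\varepsilon q+(1\pm p)K\Sigma|q'|\\
+\Big[p\big(f_*(q)-qf_*'(z)\big)-\kappa^2pq-2p_xq'\Big].
\end{multline*}
The first term is at least $\varepsilon u^\pm$. Since $|p_x|\le\kappa p$, the bracket is nonnegative where $x-h^\pm\le-R$. Where $-R\le x-h^\pm\le0$, the bracket is at least $-Cp$, the slope $|q'|$ has a positive lower bound, and $p\le\Sigma$ if $X$ is large. So the first inequality holds for large $K$.

The left side of the last inequality is at least $K\Sigma-c_*(p+2\varepsilon/\mu_*)$, which is positive for large $K$. Finally, $\mp u^\pm_x(0,t)\ge4\theta q-2|q'|\ge\theta$ if $X$ is large.
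\end{proof}

We shall mostly use Lemma \ref{bar} as follows. Let $(u,h)$ solve, for $t\ge t_0$, a problem with $|u_x(0,t)|\le\theta$. Suppose its nonlinearity differs from $f_*(u)$ by at most $\varepsilon(t-t_0)u$, and its Stefan coefficient differs from $\mu_*$ by at most $\varepsilon(t-t_0)$. If
\begin{equation}\label{close}
h(t_0)>X_0(\theta)+1,\qquad\|u(\cdot,t_0)-q_*(\cdot-h(t_0))\|_\infty<\theta q_*(-\theta),
\end{equation}
then $u(\cdot,t_0)$ lies between the functions $u^\pm(\cdot,0)$ with $X=h(t_0)\pm\theta$. Put $k(t)=h(t_0)+c_*(t-t_0)$. By comparison, for $t\ge t_0$,
\begin{equation}\label{stab}
\begin{gathered}
|h(t)-k(t)|\le2C_0\theta,\\
(1-C_0\theta)\,q_*(x-k+2C_0\theta)\le u\le(1+C_0\theta)\,q_*(x-k-2C_0\theta).
\end{gathered}
\end{equation}
The condition on the nonlinearity is needed only along the graphs of $u^\pm$.

\subsection{A Lyapunov functional}
From now on we write
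\[
g(t)=h(t)-ct,\qquad v(\xi,t)=u(\xi+ct,t),\qquad F(\xi,u)=\int_0^uf(\xi,s)\,ds .
\]
Then $v_t=v_{\xi\xi}+cv_\xi+f(\xi,v)$ for $-ct<\xi<g(t)$, and $g'+c=-\mu(g)v_\xi(g,t)>0$. Define
\begin{gather*}
E(t)=\int_{-ct}^{g}e^{c\xi}\Big(\frac{v_\xi^2}2-F(\xi,v)\Big)d\xi+\int_{-\infty}^{g}\frac{c^2e^{c\xi}}{2\mu(\xi)^2}\,d\xi,\\
D(t)=\int_{-ct}^ge^{c\xi}v_t^2\,d\xi+\frac{e^{cg}(g'+2c)}{2\mu(g)^2}\,(g')^2 .
\end{gather*}
Note that $g'+2c>c$. For $L\in\cS$, let $E[V_L]$ be the first expression with $v,g,-ct$ replaced by $V_L,L,-\infty$.

\begin{Lemma}\label{en}
Suppose $\liminf_{t\to\infty}g(t)<+\infty$. Then $E(t)$ has a finite limit $E_\infty$, and
\begin{equation}\label{diss}
\int_t^\infty D=E(t)-E_\infty+O(e^{-c^2t}).
\end{equation}
If $t_n\to\infty$ and $g(t_n)\to L\in\R$, then $L\in\cS$ and $E[V_L]=E_\infty$. Moreover $g(t_n+\cdot)\to L$ in $C^1_{loc}(\R)$, and $v(\xi,t_n+t)\to V_L(\xi)$ locally uniformly in $(\xi,t)$.
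\end{Lemma}

\begin{proof}
We have $v_\xi=0$ at $\xi=-ct$ and $v_t=-g'v_\xi$ at $\xi=g$. Integration by parts gives
\[
E'=-\int_{-ct}^ge^{c\xi}v_t^2\,d\xi-\frac{e^{cg}g'}2\Big(v_\xi(g,t)^2-\frac{c^2}{\mu(g)^2}\Big)+O(e^{-c^2t})=-D+O(e^{-c^2t}).
\]
Since $|E|\le Ce^{cg}$, the energy is bounded along a sequence $t\to\infty$. Hence $\int_1^\infty D<\infty$, and \eqref{diss} follows.

If $g(t_n)\to L$, the integrability of $D$ shows that every limit of $(v,g)(\cdot,t_n+\cdot)$ is independent of time. It is a bounded nonnegative solution of \eqref{VL}, so it equals $V_L$. It has no interior zero, since such a zero would be double. Dominated convergence gives $E[V_L]=E_\infty$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Behaviour of $h(t)$}
Suppose, for a contradiction, that the interval
\[
I=\big(\liminf_{t\to\infty}g(t),\ \limsup_{t\to\infty}g(t)\big)
\]
is not empty. By Lemma \ref{en}, $I\subset\cS$ and $E[V_L]=E_\infty$ for $L\in I$. These $V_L$ are limits of $v$, so $V_L\le M$ and they are uniformly bounded in $C^2$. For $L_1<L_2$ in $I$ there are intervals $[t_0,t_1]$, with $t_0$ arbitrarily large, such that
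\[
g(t_0)=L_1,\qquad g(t_1)=L_2,\qquad L_1\le g\le L_2\ \text{ on }[t_0,t_1].
\]
We call them \emph{crossings} of $[L_1,L_2]$.

\begin{Lemma}
Under {\rm(H1)}, $I$ is empty.
\end{Lemma}

\begin{proof}
By Sard's theorem we can choose a regular value $L\in I$ of $g$. Put $V=V_L$.

\emph{Step 1. Near $-\infty$, $V'$ has a constant sign $s\in\{1,0,-1\}$.}
For $\xi\le\xi_*:=\min\{0,L\}$ the equation is autonomous, and $\mathcal H=\frac12(V')^2+F(0,V)$ satisfies $\mathcal H'=-c(V')^2$. So $V'\in L^2(-\infty,\xi_*)$. Since $V''$ is Lipschitz, $V'$, $V''$ and $f(0,V)$ tend to $0$ at $-\infty$.

If $V$ is not constant on $(-\infty,\xi_*]$, the zeros of $V'$ there are simple. Suppose they form an infinite sequence $\xi_1>\xi_2>\cdots$. For $\xi_{n+1}<\xi\le\xi_*$ we have
\[
F(0,V(\xi))\le\mathcal H(\xi)<\mathcal H(\xi_{n+1})=F(0,V(\xi_{n+1})),
\]
so $V(\xi)\ne V(\xi_{n+1})$. Therefore $V([\xi_n,\xi_{n-1}])\subset V([\xi_{n+1},\xi_n])$, and $V$ takes the value $V(\xi_1)$ in every $[\xi_{n+1},\xi_n]$. But $f(0,V(\xi_1))=-V''(\xi_1)\neq0$, which contradicts $f(0,V)\to0$.

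\emph{Step 2. Counting zeros.}
On $J(t)=[-ct,\min\{g(t),L\}]$, the function $w=v-V$ solves a linear parabolic equation with bounded coefficients. Suppose first that $s\ne0$. For large $t$, let $N(t)$ be the number of zeros of $w(\cdot,t)$ in $J(t)$, increased by one if $s\,w(-ct,t)<0$.

Fix a large $\tau$. At the left endpoint of $J(t)$ we have $sw_\xi=-sV'<0$. At the right endpoint, $w$ has the sign of $g(t)-L$. If $g(\tau)=L$, then $w_\xi(L,\tau)=-g'(\tau)/\mu(L)\neq0$. So for $t$ near $\tau$ we can cut $J(t)$ at two fixed points where $w\ne0$, in such a way that on each end piece either $w$ or $w_\xi$ does not vanish. We examine the three pieces.

By \cite{An}, the number of zeros in the middle piece is finite and nonincreasing in $t$.

The left piece, together with the added term, contributes a constant to $N$. This is clear if $w(-c\tau,\tau)\ne0$. Otherwise $sw$ is strictly decreasing on this piece and negative at the cut, so the piece contains a zero exactly when $s\,w(-ct,t)\ge0$.

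The right piece contains no zero if $g(\tau)\ne L$. If $g(\tau)=L$, it contains one zero for $t\le\tau$ and none for $t>\tau$.

Thus $N$ is finite and nonincreasing, and it drops whenever $g=L$. This is impossible, because $g=L$ at arbitrarily large times.

If $s=0$, then $u(x,t)-V(x-ct)$ satisfies the Neumann condition at $x=0$ for large $t$. We extend it evenly in $x$ and count its zeros in the same way, with no added term.
\end{proof}

\begin{Lemma}
Under {\rm(H2)}, $I$ is empty.
\end{Lemma}

\begin{proof}
\emph{Step 1. $V_L\le V_{L'}$ for $L<L'$ in $I$.}
Otherwise $V_L>V_{L'}$ on a maximal interval $(\alpha,\beta)$ with $-\infty\le\alpha<\beta<L$. The function $W=e^{c\xi}(V_L'V_{L'}-V_LV_{L'}')$ satisfies $W(\alpha)\ge0\ge W(\beta)$. This contradicts
\[
W'=e^{c\xi}V_LV_{L'}\big(r(\xi,V_{L'})-r(\xi,V_L)\big)>0\quad\text{on }(\alpha,\beta).
\]

\emph{Step 2. A test function.}
Fix $L_1\in I$ and put $J=[L_1-2,L_1-1]$. We have
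\[
f(\xi,z_2)-f(\xi,z_1)=r(\xi,z_1)(z_2-z_1)+z_2\big(r(\xi,z_2)-r(\xi,z_1)\big).
\]
By (H2), it follows that
\begin{equation}\label{Q}
f(\xi,z_2)-f(\xi,z_1)\le Q(\xi)(z_2-z_1)\quad\text{if }V_{L_1}(\xi)\le z_1\le z_2\le M .
\end{equation}
Here $Q=r(\xi,V_{L_1})-\eta\mathbf 1_J$ for $\xi<L_1$, with a small $\eta>0$, and for $\xi\ge L_1$ we let $Q$ be the Lipschitz constant of $f$.

Let $\psi$ solve $\psi''+c\psi'+Q\psi=0$, with $\psi=V_{L_1}$ for $\xi\le L_1-2$. For $\xi<L_1$,
\[
\big(e^{c\xi}(\psi'V_{L_1}-\psi V_{L_1}')\big)'=\eta\mathbf 1_Je^{c\xi}\psi V_{L_1}.
\]
Hence $\psi/V_{L_1}$ is nondecreasing and $\psi(L_1)>0$. So $\psi>0$ on $(-\infty,L_2]$ for some $L_2\in I$ with $L_2>L_1$. Both $\psi$ and $\psi'$ are bounded there.

\emph{Step 3. A weighted $L^1$ estimate.}
On a crossing $[t_0,t_1]$ of $[L_1,L_2]$ put
\[
\lambda(t)=\max_{[t_0,t]}g,\qquad z=v-V_{\lambda(t)},\qquad m(t)=\int_{-ct}^{g(t)}e^{c\xi}\psi\,z_+\,d\xi .
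\]
These functions are Lipschitz, by \eqref{VL}, and $z_+(g,t)=0$. By Step 1, $V_{\lambda(t)}$ is nondecreasing in $t$. So \eqref{Q} gives
\[
e^{c\xi}\psi z_t\le e^{c\xi}\psi\,(z_{\xi\xi}+cz_\xi+Qz)=\big(e^{c\xi}(\psi z_\xi-\psi'z)\big)_\xi\quad\text{where }z>0 .
\]
Integrate over the components of $\{z(\cdot,t)>0\}$. An endpoint at which $z=0$ gives a nonpositive term, and the endpoint $-ct$ gives $O(e^{-c^2t})$.

If $\lambda'(t)>0$, then $g=\lambda$ and $g'=\lambda'$, so that $z(g,t)=0$ and $z_\xi(g,t)=-\lambda'/\mu(g)$. In that case $g$ is the right endpoint of a component, and it contributes $-e^{cg}\psi(g)\lambda'/\mu(g)$. Therefore
\[
m'\le-\kappa\lambda'+Ce^{-c^2t}\quad\text{a.e. in }[t_0,t_1],
\]
with $\kappa,C>0$ independent of the crossing. Thus $\kappa(L_2-L_1)\le m(t_0)+Ce^{-c^2t_0}$. By Lemma \ref{en} the right side tends to $0$ as $t_0\to\infty$, a contradiction.
\end{proof}

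Under (H3) we scale the positive zero of $f_-$ to $1$. Lemma \ref{hair}, applied to the even extension of $u$, has the following consequence. Given $\epsilon>0$ and $L_1\in\R$, for every sufficiently negative $\xi_0$ and every $\eta>0$ there is $T$ such that
\begin{equation}\label{ht}
\left.\begin{gathered}s\ge1,\quad g(s)\ge L_1-1,\\ 0\le x\le cs+\xi_0,\quad u(x,s)\ge\eta\end{gathered}\right\}
\ \Longrightarrow\ |u(x,t)-1|<\epsilon\ \text{ for }t\ge s+T .
\end{equation}

\begin{Lemma}
Under {\rm(H3)}, $I$ is empty.
\end{Lemma}

\begin{proof}
Fix $L_1<L_2$ in $I$. Choose $\epsilon,\gamma>0$ and $\xi_0<L_1-1$ so that \eqref{ht} applies and $f_u(\xi,u)\le-\gamma$ for $\xi\le\xi_0$ and $|u-1|\le\epsilon$. Let $\eta=\frac12\min_{L\in[L_1,L_2]}V_L(\xi_0)>0$. Take $T$ from \eqref{ht} and put $\xi_1=\xi_0-cT$.

Let $K>T$. The constants $C$ below depend neither on $K$ nor on the crossing. By Lemma \ref{en}, every sufficiently late crossing $[t_0,t_1]$ satisfies $g(s)\ge L_1-1$ and $v(\xi_0,s)\ge\eta$ for $s\in[t_0-K,t_1]$. Put $\rho(t)=c(t-t_0+K)-\xi_0$, so that $\rho(t)\le ct$ if $t_0$ is large. Applying \eqref{ht} with $x=cs+\xi_0$, we get
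\[
|v(\xi,t)-1|<\epsilon\quad\text{for }-\rho(t)\le\xi\le\xi_1,\ t\in[t_0,t_1].
\]
Letting $t_0\to\infty$ and then $K\to\infty$ shows also that $|V_L-1|\le\epsilon$ on $(-\infty,\xi_1]$ for all $L\in[L_1,L_2]$.

Fix $t\in[t_0,t_1]$ and let $w=v(\cdot,t)-V_{g(t)}$. Then
\[
w''+cw'+k(\xi)w=v_t,\qquad w(g)=0,\quad w'(g)=-g'/\mu(g),
\]
where $|k|\le C$, and $k\le-\gamma$ on $[-\rho,\xi_1]$. Gronwall's inequality gives $|w|+|w'|\le C\sqrt D$ on $[\xi_1,g]$. Multiplying the equation by $-e^{c\xi}w$ and integrating, we find
\[
\int_{-\rho}^{\xi_1}e^{c\xi}\big((w')^2+\gamma w^2\big)d\xi\le\int_{-\rho}^{\xi_1}e^{c\xi}|v_tw|\,d\xi+C(D+e^{-c\rho}).
\]
Consequently $\int_{-\rho}^ge^{c\xi}((w')^2+w^2)\,d\xi\le C(D+e^{-c\rho})$.

Now expand $E(t)$ about $V_g$. The region $\xi<-\rho$ contributes $O(e^{-c\rho})$. By \eqref{VL} and $w(g)=0$, the part linear in $w$ reduces to a boundary term at $-\rho$, which is also $O(e^{-c\rho})$. The remainder is quadratic in $(w,w')$. Since $E[V_g]=E_\infty$, we obtain
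\[
|E(t)-E_\infty|\le C(D+e^{-c\rho}).
\]
Let $Y(t)=\int_t^\infty D+e^{-c\rho(t)}$, so that $-Y'=D+c^2e^{-c\rho}$. The last estimate and \eqref{diss} give $Y\le-CY'$. Hence
\[
|g'|\le C\sqrt{-Y'}\le-CY'/\sqrt Y\quad\text{on }[t_0,t_1],
\]
and so $L_2-L_1\le C\sqrt{Y(t_0)}$. Letting $t_0\to\infty$ yields $L_2-L_1\le Ce^{-c^2K/2}$, which is false for large $K$.
\end{proof}

\subsection{Behaviour of $u(x,t)$}
We have proved that $L=\lim g(t)$ exists. Suppose it is finite. Lemma \ref{en} gives $L\in\cS$, $h'\to c$, and $v(\cdot,t)\to V_L$ locally uniformly.

Assume (H3), let $\epsilon>0$, and take $\xi_0<L-1$ as in \eqref{ht} with $L_1=L$. There are $s_0$ and $\eta>0$ such that $g(s)\ge L-1$ and $v(\xi_0,s)\ge\eta$ for $s\ge s_0$, and $u(\cdot,s_0)\ge\eta$ on $[0,cs_0+\xi_0]$. By \eqref{ht},
\[
|v(\xi,t)-1|<\epsilon\quad\text{for }-ct\le\xi\le\xi_0-cT,\ t\ge s_0+T .
\]
In the limit, $|V_L-1|\le\epsilon$ for $\xi\le\xi_0-cT$. Together with the local convergence this proves \eqref{unif}. \qed

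\section{Proof of Theorem \ref{T2}}

By \eqref{van} and Theorem \ref{T1}, it remains to study the case $h_\infty=\infty$, $g\to\pm\infty$. If $g\to-\infty$, put $(f_*,\mu_*)=(f_-,\mu_-)$. If $g\to+\infty$ and the limits in (a) exist, put $(f_*,\mu_*)=(f_+,\mu_+)$. In both situations every front limit solves the homogeneous problem for $(f_*,\mu_*)$. We scale so that $u_*=1$.

\begin{Lemma}\label{pos}
In both situations, $\liminf_{t\to\infty}h'(t)>0$.
\end{Lemma}

\begin{proof}
First, $\limsup h'>0$. This is clear if $g\to+\infty$. If $g\to-\infty$, there are $\alpha,\beta>0$ such that $f(x-ct,u)\ge\alpha u-\beta u^2$ for $x\le h(t)$, $u\le M$ and large $t$. The claim then follows from (S) by even reflection and comparison.

Fix $0<\gamma<\min\{c_*,\limsup h'\}$, and suppose $h'(t_n)\to0$ with $t_n\to\infty$. Let $s_n$ be the last time before $t_n$ at which $h'=\gamma$. Then $s_n\to\infty$. A front limit along $s_n$ has $H'(0)=\gamma$, and hence $H'>0$ on $[0,\infty)$. This forces $t_n-s_n\to\infty$, so $H'\le\gamma$ on $[0,\infty)$. But $U(\cdot,0)>0$ on a half-line, so (S) gives $\liminf_{t\to\infty}H(t)/t\ge c_*>\gamma$, a contradiction.
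\end{proof}

\begin{Lemma}\label{liou}
In both situations, $h'(t)\to c_*$ and $u(\cdot+h(t),t)\to q_*$ locally uniformly. If $g\to-\infty$, the convergence is uniform on $[-h(t),0]$.
\end{Lemma}

\begin{proof}
Let $\epsilon>0$ and take $R$ from Lemma \ref{hair}. By Lemma \ref{pos} all front limits are positive. So there is $\eta>0$ with $u(h(s)-R,s)\ge\eta$ for large $s$.

Let $(U,H)$ be any front limit. Then $U(H(s)-R,s)\ge\eta$ for all $s$, and $H$ maps $\R$ onto $\R$. Applying Lemma \ref{hair} at these points and using $H'\le C_1$, we get
\begin{equation}\label{width}
|U(x,t)-1|<\epsilon\quad\text{for }x\le H(t)-R-C_1T .
\end{equation}
If $g\to-\infty$, Lemma \ref{hair} also applies to the even extension of $u$ after some time $s_0$. We use it at the points $(h(s)-R,s)$ with $s\ge s_0$, and at the points $(x,s_0)$ with $x\le h(s_0)-R$. This gives \eqref{width} for $(u,h)$ and large $t$, possibly with a larger $T$. It is therefore enough to prove that $H(t)=c_*t$ and $U=q_*(x-c_*t)$.

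Comparison with $z'=f_*(z)$ gives $U\le1$. By \eqref{width}, $U\to1$ and $U_x\to0$ uniformly as $H(t)-x\to\infty$. So there is $R'$ such that, for all $s\in\R$,
\[
(1-\theta_0)\,q_*(x-H(s)+R')\le U(x,s)\le(1+\theta_0)\,q_*(x-H(s)-R').
\]
Place the origin of $x$ far behind $H(s)$, so that $|U_x(0,t)|\le\theta_0$ for $t\ge s$. Lemma \ref{bar}, with $\varepsilon=0$ and $X=H(s)\pm R'$, gives
\[
|H(t)-H(s)-c_*(t-s)|\le R'+C_0\theta_0\quad\text{for all }t\ge s .
\]
Hence $H(t)-c_*t$ is bounded on $\R$.

Define $E$ and $D$ for $(U,H)$ in the frame of speed $c_*$, integrating from $-\infty$. Then $E$ is bounded and $E'=-D$. As in Lemma \ref{en}, both $E(+\infty)$ and $E(-\infty)$ are energies of translates of $q_*$. These energies are zero, as one sees by integrating
\[
\Big(e^{c_*\xi}\big(\tfrac12(q_*')^2+F_*(q_*)\big)\Big)'=-c_*e^{c_*\xi}\big(\tfrac12(q_*')^2-F_*(q_*)\big),
\]
where $F_*(u)=\int_0^uf_*$. Thus $D\equiv0$. So $H(t)=c_*t$ and $U$ is stationary in this frame. Its Cauchy data at the front are those of $q_*$, which completes the proof.
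\end{proof}

If $g\to-\infty$, then $g'\to c_0-c$ by Lemma \ref{liou}, so $c\ge c_0$ and (iii) holds. The same lemma gives the second statement of (a).

Suppose $f(\xi,\cdot)\le0$ for large $\xi$. For large $L$, the function $\min\{M,(e^{c(L-\xi)}-1)/\overline\mu\}$ is a stationary upper solution in the moving frame, with front at $L$, and it lies above $u_0$. Hence $g\le L$, which completes (a).

For (b), consider case (iii), with $c>c_0$ or $\omega\equiv0$. Then $\omega(g(t))$ is integrable at $t=\infty$. Given $\theta\in(0,\theta_0]$, for large $t_0$ condition \eqref{close} holds and $\varepsilon(t)=\omega(g(t_0+t))$ has integral at most $\theta$. By \eqref{stab}, $h(t)-c_0t$ satisfies the Cauchy criterion and so has a finite limit. When $c=c_0$, this contradicts $g\to-\infty$. \qed

\section{Proof of Theorem \ref{T3}}

Let $f_0(u)=u(1-u)$ and $\mu\equiv1$, and let $(c,q)$ be the semi-wave of $(f_0,1)$. Fix initial data with $h_0\ge\pi/2$. By (S), the solution for $f=f_0$ has $g(t)\to L^0\in\R$. For any $f$ we write $G=g-L^0$.

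We shall modify $f_0$ at places farther and farther behind the front. Each modification holds the solution away from $1$ for a while, which displaces the front. At the same time it preserves a whole interval of semi-waves.

Put $q_L=q(\cdot-L^0-L)$, and let $B$ be the union of the graphs of $q_L$ for $|L|\le2$. Call a smooth $f$ \emph{admissible} if $f-f_0$ has compact support in $(-\infty,L^0-3)\times(0,2)$ and there is $\beta\in C_c^\infty((-\infty,L^0-3))$ with
\begin{equation}\label{adm}
f(\xi,z+\beta(\xi))+\beta''(\xi)+c\beta'(\xi)=f_0(z)\quad\text{for }(\xi,z)\text{ near }B .
\end{equation}
Such an $f$ satisfies (H3), and $V_{L^0+L}=q_L+\beta$ for $|L|\le2$. The function $\tilde u=u-\beta(x-ct)$ satisfies $\tilde u_x(0,t)=-\beta'(-ct)$, and it solves $\tilde u_t=\tilde u_{xx}+f_0(\tilde u)$ wherever its graph is near $B$. This has two consequences.
\begin{itemize}
\item[(A)] If $G$ eventually stays in a compact subset of $(-2,2)$, then $G$ converges and $\|\tilde u(\cdot,t)-q(\cdot-h(t))\|_\infty\to0$, by Theorem \ref{T1}.
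\item[(B)] Let $G(t_0)$ lie in a given compact subset of $(-2,2)$, and let $\theta$ be so small that the graphs of the barriers $u^\pm$ lie where \eqref{adm} holds. If $|\beta'(-ct)|\le\theta$ for $t\ge t_0$, then \eqref{close} implies \eqref{stab} for $(\tilde u,h)$.
\end{itemize}

\begin{Lemma}\label{step}
There is a constant $C_*$ with the following property. Let $f$ be admissible with $\lim G\in(-2,2)$, and let $\nu\in\{1,-1\}$. For all small $\theta>0$, and then all large $R$, there is an admissible $\hat f$ such that:

{\rm(i)} $\hat f=f$ for $|\xi+R|\ge2$, $\ |\hat f-f|\le C_*\theta$, and $|\nabla(\hat f-f)|\le C_*$;

{\rm(ii)} with $T=(R-2)/c$, the solution for $\hat f$ satisfies $\sup_{t\ge T}|G|<2$ and $\sup_{t\ge T}\nu G\ge1$.
\end{Lemma}

\begin{proof}
\emph{Step 1. A pulse at the fixed boundary.}
Fix a smooth $\beta_0$ supported in $[-2,0]$, with $|\beta_0'|\le1$ and $\beta_0'>0$ on $[-1,0)$. Fix $\chi\in C_c^\infty((0,2))$ with $\chi=1$ on $[\frac12,\frac32]$. Put $\beta_1(\xi)=\nu\theta\beta_0(\xi+R)$ and
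\[
f^0=f+\chi(u)\big[f_0(u-\beta_1)-f_0(u)-\beta_1''-c\beta_1'\big].
\]
For small $\theta$ and large $R$, the function $f^0$ is admissible, with $\beta+\beta_1$ in place of $\beta$. The neighbourhood in \eqref{adm} can be taken independent of $\theta$ and $R$.

The new solution $u^0$ agrees with the old one up to time $R/c$. So (A) gives \eqref{close} at $t_0=T$ for large $R$. By (B),
\begin{equation}\label{pulse}
\sup_{t\ge T}|G^0|<2,\qquad|\tilde u^0-1|\le2C_0\theta\quad\text{for }t\ge T,\ x-ct\le-R/2 .
\end{equation}
The function $W=\nu\theta^{-1}(\tilde u^0(x,t+R/c)-1)$ satisfies
\[
W_t=W_{xx}-\tilde u^0W,\qquad-W_x(0,t)=\beta_0'(-ct)>0\quad(0<t\le1/c).
\]
It is bounded by $2C_0$ for $x\le R/2$, and $W(\cdot,0)\to0$ locally uniformly as $R\to\infty$. Let $W^*$ be the bounded solution of $W_t=W_{xx}-2W$ on $x>0$, with the same flux and zero initial value. By the maximum principle, every limit of $W$ as $R\to\infty$ is at least $W^*$ for $t\le1/c$.

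Put $4\gamma=\min_{[1,3]}W^*(\cdot,1/c)>0$. This number does not depend on $f$ or $\theta$. For large $R$ we conclude that
\begin{equation}\label{nuc}
\nu\,(v^0(\xi,T')-1)\ge3\gamma\theta\quad\text{for }|\xi+R-1|\le1,\qquad T':=(R+1)/c .
\end{equation}

\emph{Step 2. A trap for the pulse.}
Take a smooth $\zeta$ on an interval $[-\delta,\delta]$ with $\zeta(\pm\delta)=-2C_0$, $\max\zeta=\zeta(0)=3\gamma$, and $\zeta''>0$ on $\{\zeta\le\gamma\}$. After compressing the interval we have $\delta<1$ and $\zeta''\ge c|\zeta'|+2|\zeta|$ on $\{\zeta\le\gamma\}$. We can then fix a nonnegative $\rho\in C_c^\infty((-1,1)\times(\gamma/2,4\gamma))$ with
\[
\zeta''-c|\zeta'|-2|\zeta|+\rho(y,\zeta(y))\ge0\quad\text{on }[-\delta,\delta].
\]
For $s\in[0,1]$ put
\[
f^s=f^0+s\nu\theta\,\rho\big(\xi+R-1,\ \nu(u-1)/\theta\big).
\]
Each $f^s$ satisfies (i). For large $R$ we have $1-q_L<\gamma\theta/4$ when $\xi\le-R+2$ and $|L|\le2$. So the added term vanishes near $B$, and all $f^s$ are admissible, with a common neighbourhood in \eqref{adm}. By comparison, $\nu u^s$ and $\nu G^s$ are nondecreasing in $s$.

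The function $\psi=1+\nu\theta\zeta(\xi+R-1)$ satisfies $\nu(\psi''+c\psi'+f^1(\xi,\psi))\ge0$. We have $\nu(v^1-\psi)\ge0$ at time $T'$, by \eqref{nuc}. The same inequality holds at $\xi=1-R\pm\delta$ for $t\ge T'$, by \eqref{pulse}. Therefore
\begin{equation}\label{trap}
\nu\,(v^1(1-R,t)-1)\ge3\gamma\theta\quad\text{for all }t\ge T'.
\end{equation}

\emph{Step 3. Choice of $s$.}
Let $m(s)=\sup_{t\ge T}\nu G^s(t)$. Since $\nu G^s\ge\nu G^0$, the inequality $m(s)<2$ implies $\sup_{t\ge T}|G^s|<2$, and then (A) applies. For $s=1$, the conclusion of (A) contradicts \eqref{trap}. Hence $m(0)<2\le m(1)$.

If $m(0)\ge1$, take $\hat f=f^0$. Otherwise let $s^*=\sup\{s:m(s)<1\}$. Continuous dependence on bounded time intervals gives $m(s^*)\le1$, and so $s^*<1$.

Suppose $m(s^*)<1$. Choose $\theta'$ small enough for (B), with $m(s^*)+3C_0\theta'<1$. By (A), $\tilde u^{s^*}$ satisfies \eqref{close} with $\theta'$ at some time $t_0$, so large that the flux at $x=0$ vanishes afterwards. The same holds for $s$ near $s^*$. Continuous dependence on $[0,t_0]$, together with \eqref{stab}, then gives $m(s)<1$ for some $s>s^*$. This is a contradiction. Thus $m(s^*)=1$, and we take $\hat f=f^{s^*}$.
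\end{proof}

By (A), the solution for $\hat f$ again has $\lim G\in(-2,2)$, so the lemma can be iterated. Start from $f_0$, and at step $k$ take $\nu=(-1)^k$ and $\theta_k\le1/k$. This gives a time $t_k\ge(R_k-2)/c$ with $(-1)^kG(t_k)>\frac12$. Choose $R_{k+1}>\max\{R_k+4,\,ct_k+2\}$. Then the modifications have disjoint supports, and later ones do not change the solution on $[0,t_k]$.

The limit $f$ is smooth, satisfies (F), and tends to $f_0$ uniformly as $\xi\to-\infty$. Its solution has $G$ bounded and $(-1)^kG(t_k)>\frac12$ for all $k$. Finally, changing $f$ for $\xi>\sup g$ does not affect this solution. So we may make $f\le0$ for large $\xi$. \qed

\section{Proof of Theorem \ref{T4}}

Put $\delta=\ell-h_0$.

\subsection{Vanishing for all initial data}
Let $m=\overline\mu/b$, so that $m\le10^{-3}\delta^2<1/a$. We work on the maximal time interval on which $h<\ell$. By \eqref{van}, it suffices to show that this interval is $[0,\infty)$.

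Whatever the initial function, comparison gives
\begin{equation}\label{univ}
u(x,t)\le\frac ab+\frac1{bt}.
\end{equation}
For $0\le\psi\in C^2([0,\ell])$ with $\psi'(0)=0$, integration by parts gives
\begin{equation}\label{test}
\frac d{dt}\int_0^hu\psi\,dx+\frac{\psi(h)h'}{\overline\mu}\le\int_0^h\big[u(\psi''+a\psi)-bu^2\psi\big]dx .
\end{equation}

\emph{The range $t\le m$.} Take $\psi=(x-h_0)_+^4$, so that $\int u_0\psi=0$. For $h_0<x<\ell$, the integrand on the right of \eqref{test} is at most
\[
\frac{(\psi''+a\psi)^2}{4b\psi}=\frac{(12+a(x-h_0)^2)^2}{4b}\le\frac{225}{4b}.
\]
Integrating in time, we get $(h-h_0)^5/5\le\frac{225}4\,mt\,(h-h_0)$. Hence $h(t)-h_0\le5\sqrt m$ for $t\le m$.

\emph{The range $m\le t\le1/a$.} By \eqref{univ}, $u(\cdot,t/2)\le3/(bt)$. Since $h$ is increasing, the maximum principle gives
\[
u(x,s)\le\frac{3}{bt}\,e^{a(s-t/2)}\operatorname{erf}\Big(\frac{h(t)-x}{2\sqrt{s-t/2}}\Big)\quad\text{for }t/2<s\le t .
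\]
Both sides vanish at $(h(t),t)$. Comparing slopes there, we find
\[
h'(t)\le3\sqrt{2e/\pi}\,mt^{-3/2}\le4mt^{-3/2}.
\]
Together with the first range this gives $h(1/a)\le h_0+13\sqrt m<\ell-\delta/2$.

\emph{The range $t\ge1/a$.} Take $\psi=\cos(\sqrt a\,x)$, and note that $\psi\ge(\ell-x)/\ell$. By \eqref{test} and \eqref{univ},
\[
\int_{h(1/a)}^{h(t)}\psi\,dx\le\overline\mu\,\frac{2a}b\int_0^\ell\psi\,dx=2m\sqrt a<\frac{\delta^2\sqrt a}{4\pi}\le\int_{\ell-\delta/2}^\ell\psi\,dx .
\]
So $h$ never reaches $\ell$, and (i) is proved.

\subsection{Spreading for large initial data}
Let $\gamma^2=8+32|a_0|\ell^2$ and $s_*=4\delta^2/\gamma^2$, so that $|a_0|s_*\le\frac18$. The hypothesis of (ii) reads $\underline\mu\ge8e^{\gamma^2/4}b\delta^2$. Fix $x_0\in(0,h_0)$ with $x_0>h_0-\delta$. For $s=t+\tau\le s_*$ define
\[
\underline u=\frac1{8bs}\,\Theta\Big(\frac{x-x_0}{\sqrt s}\Big),\qquad\Theta(y)=e^{-y^2/4}\Big(1-\frac{y^2}{\gamma^2}\Big),\quad|y|\le\gamma .
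\]
Since $s(A-b\underline u)\ge-\frac14$,
\begin{align*}
8bs^2\big(\underline u_{xx}+(A-b\underline u)\underline u-\underline u_t\big)&\ge\Theta''+\frac y2\Theta'+\frac34\Theta\\
&=\frac{e^{-y^2/4}}{4\gamma^2}\,(3y^2+\gamma^2-8)\ge0 .
\end{align*}
At the right end $\underline h=x_0+\gamma\sqrt s$ of the support, the inequality $\underline h'\le-\underline\mu\,\underline u_x$ is equivalent to $\underline\mu\ge2b\gamma^2e^{\gamma^2/4}s$. This holds for $s\le s_*$. If the support reaches $x=0$, then $\underline u_x\ge0$ there. So $\underline u$ is a lower solution.

Choose $\tau\in(0,s_*)$ so small that the initial support lies in $(0,h_0)$. For large $\sigma$ we have $\sigma\phi\ge\underline u(\cdot,0)$, and hence $h_\infty>\ell':=x_0+2\delta>\ell$. Since $A(-\infty)=a$, small multiples of $\cos(\pi x/2\ell')$ are lower solutions on $[0,\ell']$ for large $t$. So $u$ does not tend to zero, and $h_\infty=\infty$ by \eqref{van}. \qed

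\end{document}
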